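\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}
\usepackage[letterpaper,margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Nodes}{\mathcal{N}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}

\title[The dimension spectrum of harmonic measure]{The dimension spectrum of\\ harmonic measure in space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F_n(\alpha)$ be the supremum, over all domains in $\RR^n$, of the Hausdorff dimension of the set of boundary points at which harmonic measure has lower local dimension at most $\alpha$. Bourgain's theorem (1987) concerns the point where this function leaves the diagonal. In the plane, it was recently shown that $F_2(\alpha)\leq 2-1/\alpha$ for $\alpha\geq 1$. We find the corresponding law in space. For all $n\geq 3$ and $\alpha\geq n-1$,
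\[ F_n(\alpha)\leq n-\frac18\left(\frac{n-1}{\alpha}\right)^{n-1}. \]
We construct domains which show that this gap is sharp up to a factor $e^{o(n)}$ that does not depend on $\alpha$. Moreover, $\ln(n-F_n(\alpha))$ is asymptotic to $(n-1)\ln((n-1)/\alpha)$ as $\alpha-n\to\infty$, uniformly in $n$.
\end{abstract}

\maketitle

\section{Introduction}

A thick boundary screens itself from Brownian motion: if it comes close to filling space, then most of its points are very hard to reach. The exact trade-off between the size of a set of boundary points and their accessibility is recorded by the \emph{universal dimension spectrum} of harmonic measure \cite{Makarov,BBJS}. For a domain $\Omega\subsetneq\RR^n$ with harmonic measure $\omega$, put
\[ \alpha_\omega(Y):=\liminf_{r\downarrow 0}\frac{\ln\omega(B(Y,r))}{\ln r},\qquad F_n(\alpha):=\sup_{\Omega}\,\dim_H\{Y\in\partial\Omega:\alpha_\omega(Y)\leq\alpha\}, \]
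where the supremum runs over all domains, with no assumption on topology or regularity. Since $\alpha_\omega\leq n$ almost everywhere, \emph{Bourgain's constant} $b_n:=n-\sup_\Omega\overline{\dim}_H\,\omega$ is at least $n-F_n(n)$. Thus the function $n-F_n(\alpha)$ extends Bourgain's gap from typical points to all points at which harmonic measure decays polynomially.

In the plane, $b_2=1$ by the theorem of Jones and Wolff \cite{JW}. For simply connected domains, Jones and Makarov \cite{JM} bounded the spectrum by $2-c/\alpha$, and Kraetzer's conjecture \cite{Kraetzer} predicted the value $2-1/\alpha$. Building on \cite{BIPS}, Beliaev, Binder, Jones, and Smirnov \cite{BBJS} have now proved that $F_2(\alpha)\leq 2-1/\alpha$ for $\alpha\geq 1$, with strict inequality when $\alpha>1$. In space, attention has centered on typical points. Bourgain \cite{Bourgain} showed that $b_n>0$, and snowflake domains \cite{Wolff,LVV} show that $b_n<1$. The first explicit lower bounds, due to Badger and Genschaw \cite{BG} and improved in \cite{ABG}, decay faster than exponentially in $n$. Very recently, Colbrook and Sadeghi \cite{CS} and Badger and Jain \cite{BJ} proved that $b_n>1-e^{-2}$. These results say nothing about sets of harmonic measure zero, which is where the spectrum lives when $\alpha>n$. The closest result that we know in that range is the theorem of Koskela and Rohde \cite{KR} that the boundary of an $\varepsilon$-H\"older domain has dimension at most $n-c_n\varepsilon^{n-1}$.

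In this paper, we determine how the spectrum depends on $n$ and $\alpha$ together. The role of Kraetzer's function $2-1/\alpha$ is played by $n-((n-1)/\alpha)^{n-1}$. Throughout, we abbreviate
\[ \mu:=\min\{n,\ \alpha-n+2\}. \]

\begin{theorem}\label{main}
For all $n\geq 3$ and $\alpha\geq n-1$,
\[ n-F_n(\alpha)\geq \max\left\{\frac18,\frac{\mu}{72}\right\}\left(\frac{n-1}{\alpha}\right)^{n-1}. \]
\end{theorem}

\begin{theorem}[sharpness]\label{sharp}
There is an absolute constant $C$ such that for all $n\geq 3$ and $\alpha\geq n-1$,
\[ n-F_n(\alpha)\leq \exp\left(C\mu^{7/8}\right)\left(\frac{n-1}{\alpha}\right)^{n-1}. \]
\end{theorem}

The quantity $\Lambda=(n-1)\ln(\alpha/(n-1))$ satisfies $\Lambda\geq(\mu-1)\ln 2$. It also satisfies $\Lambda\geq 2\ln((\alpha-n+3)/2)$, so it tends to infinity with $\alpha-n$. Hence the two theorems agree to leading order in every regime in which the gap is small.

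\begin{corollary}\label{regimes}
As $\alpha-n\to\infty$, uniformly in $n\geq 3$,
\[ F_n(\alpha)=n-\left(\frac{n-1}{\alpha}\right)^{(n-1)(1+o(1))}. \]
Furthermore,
\begin{enumerate}[\rm(i)]
\item $\lim_{n\to\infty}(n-F_n(\theta n))^{1/n}=1/\theta$ for every $\theta\geq 1$;
\item $\inf_{n\geq 3}\,(n-F_n(n-2+\beta))=\exp(-\beta+O(\beta^{7/8}))$ for $\beta\geq 1$;
\item for each fixed $n$, the gap $n-F_n(\alpha)$ is comparable to $\alpha^{1-n}$ on $[n-1,\infty)$.
\end{enumerate}
\end{corollary}

Part (ii) is a dimension-free Bourgain theorem at every order of vanishing, with the optimal exponential rate: the boundary points at which a Green function vanishes to order at most $\beta$ have codimension at least $e^{1-\beta}/8$. Part (i) shows that an argument which does not distinguish the exponent $n$ from the exponent $2n$ cannot prove more than $b_n\geq 2^{-n+o(n)}$. Part (iii) is the Jones--Makarov bound for arbitrary domains in space.

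When $n\geq 72$ and $\alpha\geq n+70$, Theorem \ref{main} gives the verbatim analogue of the planar inequality, $F_n(\alpha)\leq n-((n-1)/\alpha)^{n-1}$. Some restriction on $\alpha$ is necessary. If $\overline{\dim}_H\,\omega=d>n-1$, as for a Wolff snowflake, then $F_n(d)\geq d>n-((n-1)/d)^{n-1}$. We do not improve the known bounds on $b_n$ itself. Taking $\alpha=n$ in Theorem \ref{main} gives a short proof that $b_n>1/(8e)$, which is stronger than \cite{BG,ABG}, but weaker than \cite{CS,BJ}.

To prove Theorem \ref{main}, we touch the Green function from above by radial barriers and apply the area formula to the map that sends a contact point to the center of its barrier. This is the Aleksandrov--Bakelman--Pucci method, in the form used in \cite{Savin,Mooney}. It was brought to bear on harmonic measure in \cite{CS,BJ}, and we owe to those papers its use in this setting. There the contact points are weighted by the flux of the Green function. Here we weight them by a small power of the Green function, and we choose a barrier for which the Jacobian is at most $(1+\gamma/(n-1))^{n-1}$, where $\gamma$ is the growth exponent at the contact. The outcome is an integrability theorem for roots of arbitrary nonnegative subharmonic functions.

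The main new point is that the Jacobian bound loses nothing at exponential scale. To prove Theorem \ref{sharp}, we remove from $\RR^n$ a network of tubes of radius $\eta R$ at each scale $R$. If the network is laid out efficiently, the remaining Cantor set has codimension about $\eta^{n-1}$. A positive harmonic function decays along a tube of radius $\rho$ at rate at most about $n/(2\rho)$. In high dimensions, however, the center of a tube can also be shifted in a fresh orthogonal direction at no cost, provided that the radius shrinks according to the Pythagorean theorem. By combining the two kinds of motion, we approach every point using tubes of length only $2(1-\eta)R$ per unit of $\ln R$. The Green function then vanishes to order at most about $n(1-\eta)/\eta$, which corresponds to $\alpha=n/\eta$.

In \S\ref{sec:prelim}, we relate the spectrum to Green functions and record a lower bound on the dimension of certain Cantor sets. The Jacobian bound and a Harnack inequality for tubes are proved in \S\ref{sec:estimates}. In \S\ref{sec:parameters}, we turn the Jacobian bound into a criterion with two parameters, which we select in \S\ref{sec:main} to prove Theorem \ref{main}. The network of tubes is built in \S\ref{sec:tubes} and used in \S\ref{sec:sharp} to prove Theorem \ref{sharp}. Remaining questions appear in \S\ref{sec:coda}.

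\section{Local dimension, Green functions, and Cantor sets}\label{sec:prelim}

We refer to \cite{AG} for potential theory and to \cite{Mattila} for Hausdorff dimension. Let $n\geq 3$, let $\Omega\subsetneq\RR^n$ be a domain, and let $\omega$ be its harmonic measure with pole $X_0$, restricted to the finite boundary. By Harnack's inequality, $\alpha_\omega$ does not depend on $X_0$. Let $\mathcal{E}$ be the fundamental solution of $-\Delta$. We call
\[ u:=\mathcal{E}(\,\cdot-X_0)-\mathcal{E}*\omega \]
the \emph{Green function} of $\Omega$. On $\RR^n\setminus\{X_0\}$, it is nonnegative and subharmonic, with $\Delta u=\omega$. It is positive and harmonic on $\Omega\setminus\{X_0\}$. It vanishes on $\partial\Omega$ outside of a polar set, and polar sets have Hausdorff dimension at most $n-2$. Write
\[ S(Y,r):=\max_{|X-Y|\leq r}u(X),\qquad \beta_u(Y):=\liminf_{r\downarrow0}\frac{\ln S(Y,r)}{\ln r}. \]

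\begin{lemma}\label{order}
If $Y\in\partial\Omega$ and $u(Y)=0$, then $\alpha_\omega(Y)=n-2+\beta_u(Y)$.
\end{lemma}

\begin{proof}
By Jensen's formula, for small $r$ the mean of $u$ over $\partial B(Y,2r)$ is a dimensional constant times $\int_0^{2r}\omega(B(Y,\rho))\rho^{1-n}\,d\rho$. This mean is at most $S(Y,2r)$. By the Poisson formula, it is at least $c_nS(Y,r)$. The first bound gives $\omega(B(Y,r))\leq C_nr^{n-2}S(Y,2r)$, so $\alpha_\omega(Y)\geq n-2+\beta_u(Y)$. The second gives $S(Y,r)=O(r^\beta)$ whenever $0<\beta<\alpha_\omega(Y)-n+2$. Since $\beta_u(Y)\geq0$, this yields the reverse inequality.
\end{proof}

A nonnegative subharmonic function $u$ is locally bounded, so it belongs to $W^{1,2}_{\rm loc}$, and $\nabla u=0$ almost everywhere on $\{u=0\}$. On that set, we interpret $u^{t-s}|\nabla u|^s$ as zero.

\begin{lemma}\label{dim-lemma}
Let $0<t\leq s\leq 2$ and $\beta\geq 1$. If $u^{t-s}|\nabla u|^s$ is locally integrable on $\RR^n\setminus\{X_0\}$, then
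\[ \dim_H\{Y\in\partial\Omega:\alpha_\omega(Y)\leq n-2+\beta\}\leq\max\{n-3/2,\ n-s+t\beta\}. \]
\end{lemma}

\begin{proof}
Recall that the set on which a Radon measure has positive upper $a$-dimensional density has Hausdorff dimension at most $a$; see \cite[Theorem 6.9]{Mattila}. Thus we may discard the set $\{\alpha_\omega\leq n-3/2\}$, together with the polar set on which $u>0$. By Lemma \ref{order}, each remaining point $Y$ satisfies $1/2<\beta_u(Y)\leq\beta$.

Fix $\beta_1>\beta$ and put $a_k:=-\log_2S(Y,2^{-k})$, so that $\liminf a_k/k=\beta_u(Y)$. The sequence $a_j-\beta_1j$ is unbounded below. Hence there are arbitrarily large $j$ with $a_j\leq\beta_1j$ and $a_j-a_{j-1}\leq\beta_1$. Given such a $j$, let $k\geq j$ be the first index with $a_{k+1}-a_k\geq1/4$, which exists because $\beta_u(Y)>1/2$. Then $a_k\leq\beta_1k$ and $a_k-a_{k-1}\leq\beta_1$.

Set $r=2^{-k}$ and $v(Z):=u(Y+rZ)/S(Y,r)$. The function $v$ is subharmonic, $0\leq v\leq2^{\beta_1}$ on $B(0,2)$, $v\leq2^{-1/4}$ on $B(0,1/2)$, and $v(Z_0)=1$ for some $|Z_0|\leq1$. The mean of $v$ over $B(Z_0,1/2)$ is at least $1$, so the Poincar\'e inequality bounds $\int_{B(0,3/2)}|\nabla v|$ from below. The Caccioppoli inequality bounds $\int_{B(0,3/2)}|\nabla v|^2$ from above. By H\"older's inequality, $\int_{B(0,3/2)}|\nabla v|^s\geq c(n,s,\beta_1)>0$. Since $t\leq s$ and $v\leq 2^{\beta_1}$, it follows that
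\[ \int_{B(Y,2r)}u^{t-s}|\nabla u|^s\geq c\,S(Y,r)^t\,r^{n-s}\geq c\,r^{n-s+t\beta_1}. \]
This holds for arbitrarily small $r$, with $c>0$ independent of $r$. Therefore the remaining points form a set of dimension at most $n-s+t\beta_1$. Now let $\beta_1\downarrow\beta$.
\end{proof}

The next two lemmas are used only for Theorem \ref{sharp}.

\begin{lemma}\label{cylinder}
Let $3\leq k<n$, let $\Omega\subset\RR^k$ be a bounded domain with harmonic measure $\omega$, and let $\omega'$ be the harmonic measure of $\Omega\times\RR^{n-k}$. Then $\alpha_{\omega'}(Y,Y')\leq\alpha_\omega(Y)+n-k$ for all $Y\in\partial\Omega$ and $Y'\in\RR^{n-k}$.
\end{lemma}

\begin{proof}
Place the pole of $\omega'$ at $(X_0,Y')$. The exit time of Brownian motion depends only on the first $k$ coordinates, and it exceeds $T$ with probability at most $C_\Omega e^{-c_\Omega T}$. The other coordinates are independent of the first $k$. Taking $T=\ln^2r$, we find that for small $r$,
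\[ \omega'(B((Y,Y'),2r))\geq c_n\left(\frac{r}{|\ln r|}\right)^{n-k}\left(\omega(B(Y,r))-C_\Omega e^{-c_\Omega\ln^2r}\right). \]
The subtracted term is smaller than every power of $r$, and the claim follows.
\end{proof}

\begin{lemma}[Cantor sets with small holes]\label{cantor}
Let $m\geq2$ and $h\geq1$ be integers, let $0<\vartheta\leq1/(4h)$, and let $U\subset\RR^n$ be invariant under translation by $4\ZZ^n$. Divide $[0,4]^n$ into $m^{hn}$ congruent closed cubes. If at most $\vartheta m^{hn}$ of them meet $U$, then
\[ \dim_H\{Y\in[0,4]^n:m^kY\notin U\text{ for all integers }k\geq0\}\geq n-4\vartheta. \]
\end{lemma}

\noindent\emph{Remark.} The count of words in the proof is a standard one; compare \cite{Miller}.

\begin{proof}
Use $m$-adic expansions to label the cubes by words of length $h$ in an alphabet with $B=m^n$ letters. Call a word \emph{allowed} if none of its subwords of length $h$ labels a cube that meets $U$. Every allowed infinite word is the expansion of a point in our set.

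Let $a_k$ be the number of allowed words of length $k$. We claim that $a_{k+1}\geq(1-2\vartheta)Ba_k$ for all $k\geq 0$. This is clear if $k+1<h$. Otherwise, if appending a letter to an allowed word of length $k$ spoils it, then the result is an allowed word of length $k+1-h$ followed by the label of a cube that meets $U$. Thus, by induction and the bound $(1-2\vartheta)^{h-1}\geq1/2$,
\[ a_{k+1}\geq Ba_k-\vartheta B^ha_{k+1-h}\geq Ba_k-\vartheta B(1-2\vartheta)^{1-h}a_k\geq(1-2\vartheta)Ba_k. \]

Form the directed graph on the allowed words of length $h$ in which $w\to w'$ if the last $h-1$ letters of $w$ are the first $h-1$ letters of $w'$. It has $a_{k+h}$ paths of length $k$. Hence its adjacency matrix $A$ has spectral radius $R\geq(1-2\vartheta)B$. Since $\limsup(\tr A^k)^{1/k}=R$, for each $R'<R$ there exist $k$ and a vertex at which at least $(R')^k$ closed paths of length $k$ are based. These paths can be concatenated freely. They generate a self-similar subset of our set that satisfies the open set condition and has dimension at least $\log_mR'$. Finally, $\log_mR\geq n+\log_2(1-2\vartheta)\geq n-4\vartheta$.
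\end{proof}

\section{Estimates for subharmonic and harmonic functions}\label{sec:estimates}

From now on, we write $N:=n-1$. The first estimate is modeled on the determinant bounds in \cite[\S3]{CS} and \cite[\S1.3]{BJ}.

\begin{lemma}[Jacobian of the contact map]\label{jacobian}
Let $u$ be smooth, positive, and subharmonic on an open set in $\RR^n$, and let $\rho>0$. Define
\[ q(X):=\left(1+\frac{\rho^2|\nabla\ln u(X)|^2}{N^2}\right)^{1/2},\qquad T(X):=X-\frac{\rho^2\,\nabla\ln u(X)}{N(1+q(X))}. \]
Then $T$ is smooth and $|T(X)-X|<\rho$. If $X\in B(Y,\rho)$ is a local maximum point of $u(\cdot)(1-|\cdot-Y|^2/\rho^2)^N$, then
\begin{equation}\label{contact}
Y=T(X),\qquad q(X)=\frac{\rho^2+|X-Y|^2}{\rho^2-|X-Y|^2},\qquad 0\leq\det DT(X)\leq q(X)^N.
\end{equation}
\end{lemma}

\begin{proof}
Put $f=\ln u$ and $\Theta(Z)=-N\ln(1-|Z|^2/\rho^2)$. For $|Z|<\rho$, write
\[ Q=\frac{\rho^2+|Z|^2}{\rho^2-|Z|^2},\qquad a=\frac{2N}{\rho^2-|Z|^2}=\frac{N(1+Q)}{\rho^2}. \]
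Then $\nabla\Theta(Z)=aZ$ and
\begin{equation}\label{grad-theta}
|\nabla\Theta(Z)|^2=aN(Q-1)=N^2(Q^2-1)/\rho^2.
\end{equation}
The Hessian $H=D^2\Theta(Z)$ has $N$ eigenvalues equal to $a$ and one equal to $aQ$. The map $\nabla\Theta$ is a diffeomorphism of $B(0,\rho)$ onto $\RR^n$, and \eqref{grad-theta} shows that $T(X)=X-(\nabla\Theta)^{-1}(\nabla f(X))$. This proves the first assertion.

At a local maximum point, with $Z=X-Y$, we have $\nabla f(X)=\nabla\Theta(Z)$ and $P:=H-D^2f(X)\geq0$. Hence $Y=T(X)$, $q(X)=Q$, and $DT(X)=H^{-1}P$. Because $u$ is subharmonic, $-\Delta f\leq|\nabla f|^2$. By \eqref{grad-theta},
\[ \tr P\leq a(N+Q)+aN(Q-1)=naQ. \]
The inequality of arithmetic and geometric means gives $0\leq\det P\leq(aQ)^n$. Dividing by $\det H=a^nQ$ completes the proof.
\end{proof}

By a \emph{tube} of radius $r$, we mean the open $r$-neighborhood of a line segment, which may be a single point. We will use two forms of Harnack's inequality for a positive harmonic function $u$. If $u$ is defined on $B(X,r)$, then $|\nabla\ln u(X)|\leq n/r$. If $u$ is defined on $B(X,(1+\epsilon)r)$ with $0<\epsilon\leq1$, then
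\begin{equation}\label{crude}
\max_{|Z-X|\leq r}u(Z)\leq(3/\epsilon)^n\min_{|Z-X|\leq r}u(Z).
\end{equation}
The first form limits the rate of decay along a tube to $n/r$. We need the rate $n/(2r)$, and we need it for short tubes, where a loss like that in \eqref{crude} is too large. Both are achieved by comparing values on spheres close to the wall of the tube.

\begin{lemma}[Harnack's inequality for spheres in a tube]\label{harnack}
Let $V\subset\RR^n$ be a subspace of dimension $1\leq j\leq n-2$, let $P,P'\in V$, let $\rho>0$, and let $0<\epsilon\leq1/2$. Put $\Sigma=\{X\in V^\perp:|X|=\rho\}$. If $u$ is positive and harmonic on the tube of radius $(1+\epsilon)\rho$ about $[P',P]$, then
\[ \ln\min_{P'+\Sigma}u-\ln\min_{P+\Sigma}u\leq\frac{n|P-P'|}{2(1-\epsilon)\rho}+\left(1+\frac{2|P-P'|}{\epsilon\rho}\right)\ln(10n^j). \]
\end{lemma}

\begin{proof}
We may assume that $\rho=1$. Put $k=n/(2(1-\epsilon))$. After subdividing the segment, translating, and normalizing, it suffices to show that if $P'=0$, $|P|\leq\epsilon/2$, and $\min_\Sigma u=1$, then $u\geq\frac1{10}n^{-j}e^{-k|P|}$ on $P+\Sigma$.

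Write $X=X_V+X_\perp$ with $X_V\in V$ and $X_\perp\in V^\perp$. Set $r=|X_\perp|$ and
\[ d=\dist(X,\Sigma)=(|X_V|^2+(r-1)^2)^{1/2}. \]
The function $u$ is harmonic on each ball of radius $\epsilon$ centered on $\Sigma$. Thus
\[ u\geq\frac{1-1/n}{(1+1/n)^{n-1}}\geq\frac15\qquad\text{on }\{d\leq\epsilon/n\}. \]
This settles the case $|P|\leq\epsilon/n$. On the region $\{\epsilon/n<d<\epsilon\}$, define
\[ w:=r^{-(n-j-1)/2}\,\psi(d),\qquad\psi(d):=d^{-j}e^{-kd}-\epsilon^{-j}e^{-k\epsilon}>0. \]
Since $d$ is a radial variable in the coordinates $(X_V,r)\in\RR^{j+1}$, we have
\[ r^{(n-j-1)/2}\Delta w=\psi''+\frac jd\,\psi'-\frac{(n-j-1)(n-j-3)}{4r^2}\,\psi. \]
Here $\psi''+(j/d)\psi'=(k^2+kj/d+j/d^2)d^{-j}e^{-kd}\geq k^2\psi$ and $r>1-\epsilon$. Hence $w$ is subharmonic. It vanishes on $\{d=\epsilon\}$. On $\{d=\epsilon/n\}$, it is at most $(1-1/(2n))^{-n/2}(n/\epsilon)^j\leq2(n/\epsilon)^j$. By the maximum principle, $u\geq\frac1{10}(\epsilon/n)^jw$ throughout the region. On $P+\Sigma$, we have $r=1$ and $d=|P|\leq\epsilon/2$, so $w\geq(d^{-j}-\epsilon^{-j})e^{-kd}\geq\epsilon^{-j}e^{-k|P|}$.
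\end{proof}

\section{Bounding the spectrum from above}\label{sec:parameters}

The following theorem reduces upper bounds on $F_n$ to the estimation of one explicit integral. Note that when $s=pt$, the function $u^{t-s}|\nabla u|^s$ is a constant multiple of $|\nabla(u^{1/p})|^s$ on $\{u>0\}$.

\begin{theorem}\label{t:parameters}
Let $n\geq3$ and $p\geq2$, and define
\begin{equation}\label{D-def}
D:=\int_0^p(p-\gamma)\,\frac{(1+\gamma/N)^N-1}{\gamma}\,d\gamma.
\end{equation}
Suppose that $t>0$ satisfies $s:=pt\leq1/4$ and $tD\leq5/8$. Then $u^{t-s}|\nabla u|^s$ is locally integrable for every nonnegative subharmonic function $u$ on an open subset of $\RR^n$. Consequently,
\begin{equation}\label{F-bound}
F_n(n-2+\beta)\leq n-t(p-\beta)\qquad\text{for all }\beta\geq 1.
\end{equation}
\end{theorem}

We first isolate the one place where the condition on $D$ is used. For $\tau\geq0$, let $\gamma=\gamma(\tau)\geq 0$ be the solution of $\tau^2=\gamma(\gamma+2N)$, that is, $1+\gamma/N=(1+\tau^2/N^2)^{1/2}$. Define
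\[ g(\tau):=\left(1-\frac\gamma p\right)_+\left(1+\frac\gamma N\right)^N,\qquad I(\zeta):=s\int_0^\zeta(1-g(\tau))\,\tau^{-s-1}\,d\tau. \]
The function $g$ is bounded and $g(\tau)=1+O(\tau^2)$ as $\tau\to0$. Thus $I$ is bounded and has a limit $I(\infty)$.

\begin{lemma}\label{scalar}
Under the hypotheses of Theorem \ref{t:parameters}, $I(\infty)>0$.
\end{lemma}

\begin{proof}
Let $\tau_*$ be the value of $\tau$ at which $\gamma=p$. Since $g=0$ on $[\tau_*,\infty)$,
\[ \tau_*^s\,I(\infty)=1-s\int_0^{\tau_*}(g(\tau)-1)\left(\frac{\tau}{\tau_*}\right)^{-s}\frac{d\tau}{\tau}. \]
On this interval, $\tau/\tau_*\geq\gamma/p$ and $d\tau/\tau\leq d\gamma/\gamma$. Also, $g-1$ is at most the nonnegative function $(1-\gamma/p)((1+\gamma/N)^N-1)$. Hence
\[ 1-\tau_*^s\,I(\infty)\leq t\int_0^p(p-\gamma)\,\frac{(1+\gamma/N)^N-1}{\gamma}\left(\frac\gamma p\right)^{-s}d\gamma. \]
The middle factor in the integrand is increasing and the last is decreasing. Apply Chebyshev's integral inequality with the probability measure $2p^{-2}(p-\gamma)\,d\gamma$. The right hand side is at most
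\[ tD\int_0^12(1-x)x^{-s}\,dx=\frac{2tD}{(1-s)(2-s)}\leq\frac58\cdot\frac{32}{21}<1.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:parameters}]
In this proof, $c$ and $C$ denote positive constants that depend only on $n$, $p$, and $t$. Suppose first that $u$ is smooth and subharmonic on $B(0,4)$ with $0<u\leq1$. Write $\zeta=|\nabla\ln u|$. Let $\chi:\RR^n\to[0,1]$ be a 1-Lipschitz function that equals $1$ on $B(0,1)$ and vanishes outside of $B(0,2)$. For $|Y|\leq2$ and $0<\rho\leq1$, define
\[ M(Y,\rho):=\max_{|X-Y|\leq\rho}u(X)\left(1-\frac{|X-Y|^2}{\rho^2}\right)^N,\qquad\Phi(\rho):=\int\chi(Y)\left(M(Y,\rho)^t-u(Y)^t\right)dY. \]
The function $M$ is locally Lipschitz and $u(Y)\leq M(Y,\rho)\leq\max_{|X-Y|\leq\rho}u(X)$. Thus $\Phi$ is locally Lipschitz on $(0,1]$ and $0\leq\Phi\leq C$. Because $u$ is smooth and positive, $\Phi(\rho)/\rho$ stays bounded as $\rho\to0$.

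Suppose that $M(Y,\cdot)$ is differentiable at $\rho<1$, and let $X$ be any point at which the maximum is attained. Necessarily, $|X-Y|<\rho$. The function $\rho'\mapsto u(X)(1-|X-Y|^2/\rho'^2)^N$ touches $M(Y,\cdot)$ from below at $\rho$. By \eqref{contact},
\[ \rho\,\partial_\rho\ln M=\frac{2N|X-Y|^2}{\rho^2-|X-Y|^2}=N(q(X)-1)=\gamma(\rho\zeta(X)). \]
Since $t/s=1/p$ and $M(Y,\rho)\leq u(X)$, it follows that
\begin{equation}\label{pointwise}
M^t-\frac\rho s\,\partial_\rho(M^t)\leq u(X)^t\left(1-\frac{\gamma(\rho\zeta(X))}{p}\right)_+.
\end{equation}

For fixed $\rho$, the points $X$ that attain the maximum for some $|Y|\leq2$ form a compact subset $\Gamma$ of $B(0,3)$. By Lemma \ref{jacobian}, $T$ maps $\Gamma$ onto $\overline{B(0,2)}$, each $X\in\Gamma$ attains the maximum for $Y=T(X)$, and $|\det DT|\leq(1+\gamma(\rho\zeta)/N)^N$ on $\Gamma$. Multiply \eqref{pointwise} by $\chi(Y)$, integrate in $Y$, and use the area formula. For almost every $\rho$, we obtain
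\[ \int\chi\left(M^t-\frac\rho s\,\partial_\rho(M^t)\right)dY\leq\int_\Gamma(\chi\circ T)\,u^t\,g(\rho\zeta)\,dX\leq\int\chi\,u^t\,g(\rho\zeta)\,dX+C\rho, \]
where the last step uses $|T(X)-X|<\rho$. Subtract $\int\chi u^t$ from both sides and multiply by $s\rho^{-s-1}$. The result is
\[ -\frac{d}{d\rho}\left(\rho^{-s}\Phi(\rho)\right)\leq s\rho^{-s-1}\int\chi\,u^t\,(g(\rho\zeta)-1)\,dX+C\rho^{-s}. \]
We integrate over $0<\rho<1$. Because $s<1$, there is no boundary term at $0$. Because $\zeta$ is bounded on $B(0,2)$, Fubini's theorem applies. Substituting $\tau=\rho\zeta(X)$ gives
\[ \int\chi\,u^t\,\zeta^s\,I(\zeta)\,dX\leq\Phi(1)+C\leq C. \]
By Lemma \ref{scalar}, $\zeta^sI(\zeta)\geq c\,\zeta^s-C$ for all $\zeta\geq0$. Therefore
\begin{equation}\label{apriori}
\int_{B(0,1)}u^{t-s}|\nabla u|^s\leq C.
\end{equation}

Now let $u$ be any nonnegative subharmonic function. After a translation, a dilation, and multiplication by a constant, we may assume that $0\leq u\leq1/2$ on $B(0,5)$. Let $\phi_\varepsilon$ be a standard mollifier. The functions $u*\phi_\varepsilon+\varepsilon$ satisfy \eqref{apriori} for small $\varepsilon$. They converge to $u$ almost everywhere, and their gradients converge to $\nabla u$ almost everywhere. Fatou's lemma on the set $\{u>0\}$ gives \eqref{apriori} for $u$. Finally, \eqref{F-bound} follows from Lemma \ref{dim-lemma}, because $n-s+t\beta>n-3/2$.
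\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

Given $\alpha\geq N$, assign
\[ \theta:=\alpha/N\geq1,\qquad\beta:=\alpha-n+2,\qquad p:=\beta+\theta=2+n(\theta-1). \]
By Bernoulli's inequality, $p\leq2\theta^{n/2}$. Since $N+p=n\theta+1$, we also have
\begin{equation}\label{Q-bound}
\frac Nn\left(1+\frac pN\right)^n=\left(\frac nN\right)^N\left(\theta+\frac1n\right)^n\leq e^2\theta^n.
\end{equation}
We estimate the integral \eqref{D-def} in two ways. First, with $q=1+\gamma/N$, convexity of $i\mapsto q^i$ gives $(q^N-1)/\gamma=N^{-1}\sum_{i=0}^{N-1}q^i\leq(1+q^{N-1})/2$. Thus
\[ D\leq\frac{p^2}4+\frac12\int_{-N}^p(p-\gamma)\left(1+\frac\gamma N\right)^{N-1}d\gamma=\frac{p^2}4+\frac N{2n}\left(1+\frac pN\right)^n\leq\left(1+\frac{e^2}2\right)\theta^n<5\theta^n. \]
Hence $t=\theta^{-n}/8$ satisfies $tD\leq5/8$ and $pt\leq1/4$.

Second, use the binomial theorem, the bound $1/k\leq3/(k+2)$, and \eqref{Q-bound}:
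\begin{align*}
D&=p\sum_{k=1}^N\binom Nk\frac{(p/N)^k}{k(k+1)}\leq\frac{3p}{n(n+1)}\sum_{k=1}^N\binom{n+1}{k+2}\left(\frac pN\right)^k\\
&\leq\frac{3N^2}{p\,n(n+1)}\left(1+\frac pN\right)^{n+1}\leq3e^2\theta^n\,\frac{N+p}{p(n+1)}\leq\frac{45\,\theta^n}{\min\{n,p\}}.
\end{align*}
Since $\mu\leq\min\{n,p\}$, the choice $t=\mu\theta^{-n}/72$ satisfies $tD\leq5/8$ and $pt\leq p^2\theta^{-n}/72<1/4$.

Therefore Theorem \ref{t:parameters} applies with $t=\max\{1/8,\mu/72\}\,\theta^{-n}$. It yields
\[ n-F_n(\alpha)\geq t(p-\beta)=t\theta=\max\{1/8,\mu/72\}\,\theta^{-N}, \]
which is the assertion of Theorem \ref{main}. \qed

\begin{remark}
We have shown that for every $p\geq2$ and every nonnegative subharmonic function $u$,
\[ u^{1/p-1}|\nabla u|\in L^s_{\rm loc},\qquad s=\frac p8\left(1+\frac{p-2}n\right)^{-n}\geq\frac{p\,e^{2-p}}8. \]
This exponent cannot be increased by more than a factor $\exp(C\min\{n,p\}^{7/8})$. Indeed, the function $\max\{x_n,0\}$ rules out $s\geq2$, and for $s<2$ one compares Lemma \ref{dim-lemma} with Theorem \ref{sharp}.
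\end{remark}

\section{A network of tubes}\label{sec:tubes}

In this section and the next, $C$ and $C_1$ denote absolute constants, and $\kappa_n$ is the volume of the unit ball in $\RR^n$. Fix $n\geq3$ and assign
\[ \ell:=\lfloor n^{1/4}\rfloor,\quad L:=\ell^2,\quad m:=2^\ell,\quad\lambda:=2^{-1/\ell},\quad\sigma:=(1-\lambda^2)^{1/2},\quad\epsilon:=\frac1{2\ell}. \]
We will pass from scale $1$ to scale $1/m=\lambda^L$ in $L$ small steps. Note that $L\leq n-2$, $L^2\leq n\leq m^4$, and $\sigma^2\geq3/(4\ell)$.

\begin{theorem}\label{network}
Let $0<\eta\leq1$ and put
\begin{equation}\label{beta-def}
\beta_0:=\left(1+C_1n^{-1/4}\ln n\right)\frac n\eta-n,
\end{equation}
where $C_1$ is sufficiently large. There exist a locally finite set $\Nodes\subset\RR^n$ and an open set $U\subset\RR^n$, both invariant under $4\ZZ^n$, with the following properties.
\begin{enumerate}[\rm(i)]
\item Every point of $\RR^n$ lies within distance $2$ of $\Nodes$, and $B(Z,\eta)\subset U$ for all $Z\in\Nodes$.
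\item The $\eta/(nm)$-neighborhood of $U$ fills a proportion at most $\exp(C_1n^{3/4})\,\eta^{n-1}$ of the volume of $[0,4]^n$.
\item For every $Y\in m^{-1}\Nodes$, there exist $Z\in\Nodes$ and a connected open set $G\subset U$ containing $Y$ and $Z$, with diameter bounded in terms of $n$, such that $u(Y)\geq m^{-\beta_0}u(Z)$ for every positive harmonic function $u$ on $G$.
\end{enumerate}
\end{theorem}

We begin with two economical coverings. They are obtained by random selection, as in Rogers \cite{Rogers}.

\begin{lemma}\label{covering}
\begin{enumerate}[\rm(a)]
\item Every subspace $W\subset\RR^n$ of dimension at least $3$ contains a set $\mathcal{D}(W)$ of at most $m^C\lambda^{-n}$ unit vectors with the following property. For every unit vector $y\in W$, there exist $e\in\mathcal{D}(W)$ and a unit vector $y'\in W$ orthogonal to $e$ such that $|y-\sigma e-\lambda y'|\leq1/(Lm)$.
\item There is a set $\Nodes$, invariant under $4\ZZ^n$ and with at most $m^C4^n/\kappa_n$ points in $[0,4)^n$, such that every $Y\in\RR^n$ satisfies $1-1/m\leq|Y-Z|\leq1+2/m$ for some $Z\in\Nodes$.
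\end{enumerate}
\end{lemma}

\begin{proof}
Given $J$ events in a probability space, each of probability at least $a$, the union bound shows that some set of $\lceil(1+\ln J)/a\rceil$ sample points meets all of them.

For (a), put $\delta=1/(2Lm)$ and choose a $\delta$-dense subset of the unit sphere of $W$ with at most $(3/\delta)^n$ points. Let $\phi\in(0,\pi/2)$ satisfy $\cos\phi=\sigma$ and $\sin\phi=\lambda$. Since $\pi-2\phi\geq2\sigma\geq\delta$, we have $\sin\psi\geq\lambda$ for $\psi\in[\phi,\phi+\delta]$. The angle $\psi$ between a fixed unit vector $y_0\in W$ and a uniformly random unit vector $e\in W$ has density at least $\pi^{-1}\sin^{n}\psi$. Thus $\psi\in[\phi,\phi+\delta]$ with probability at least $\delta\lambda^n/\pi$. When this happens, $y_0=(\cos\psi)e+(\sin\psi)y'$ for a unit vector $y'\in W$ orthogonal to $e$, and $|y_0-\sigma e-\lambda y'|\leq\delta$. Apply the first paragraph, with $y_0$ ranging over the $\delta$-dense set.

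For (b), choose a $(1/m)$-dense subset of the torus $\RR^n/4\ZZ^n$ with at most $(4nm)^n$ points. The shell $\{1\leq|X|\leq1+1/m\}$ embeds in the torus and has volume at least $\kappa_n/m$. Apply the first paragraph to the shells centered at the chosen points.
\end{proof}

A \emph{branch of length $k$}, where $0\leq k\leq L$, is a sequence $(e_1,\dots,e_k)$ with $e_i\in\mathcal{D}(V_{i-1}^\perp)$, where $V_0=\{0\}$ and $V_i=\operatorname{span}(e_1,\dots,e_i)$. Every branch is orthonormal, and there are at most $m^{Ck}\lambda^{-kn}$ branches of length $k$. Along a branch, define
\[ \xi_k:=\sigma\lambda^{k-1}e_k,\qquad A_k:=\xi_1+\dots+\xi_k. \]
Iterating Lemma \ref{covering}(a), we see that every unit vector lies within $\lambda^L+L/(Lm)=2/m$ of $A_L$ for some branch. This is the successive refinement scheme of rate distortion theory \cite{EC}. Together with Lemma \ref{covering}(b), it shows that for every $Y\in\RR^n$, there exist $Z\in\Nodes$ and a branch of length $L$ such that
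\begin{equation}\label{reach}
|Y-Z-A_L|\leq4/m.
\end{equation}

The polygon $A_0,A_1,\dots,A_L$ is too long to serve as the axis of a tube, since its steps have relative size $\sigma$ and we can afford only $\sigma^2$. Our tubes lag behind it.

\begin{proof}[Proof of Theorem \ref{network}]
Take $\Nodes$ from Lemma \ref{covering}(b). Along each branch, put $W_0=P_0=0$ and, for $k\geq1$,
\[ W_k:=\lambda^2(W_{k-1}+\xi_k),\qquad P_k:=A_k-(1-\eta)W_k,\qquad P_k':=P_{k-1}+\eta\,\xi_k. \]
These vectors belong to $V_k$. We claim that $|W_k|\leq\lambda^k$. Indeed, if $|W_{k-1}|\leq\lambda^{k-1}$, then because $\xi_k\perp W_{k-1}$ and $\lambda^2(1+\sigma^2)=1-\sigma^4\leq1$,
\[ |W_{k-1}+\xi_k|\leq\lambda^{k-1}(1+\sigma^2)^{1/2}\leq\lambda^{k-2}. \]
Moreover, $P_k-P_k'=(1-\eta)(W_{k-1}+\xi_k-W_k)=(1-\eta)\sigma^2(W_{k-1}+\xi_k)$. Hence
\begin{equation}\label{length}
|P_k-P_k'|\leq(1-\eta)(\lambda^{-2}-1)\lambda^k\leq3\lambda^k.
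\end{equation}
Put $\rho_k:=\eta\lambda^k$ and $\Sigma_k:=\{X\in V_k^\perp:|X|=\rho_k\}$. Since $|\eta\xi_k|^2+\rho_k^2=\rho_{k-1}^2$, we have the inclusion
\begin{equation}\label{free}
P_k'+\Sigma_k\subset P_{k-1}+\Sigma_{k-1}.
\end{equation}
Thus a lower bound for a function passes from $P_{k-1}+\Sigma_{k-1}$ to $P_k'+\Sigma_k$ with no loss.

Let $T_0:=B(0,(1+\epsilon)\eta)$. For each branch of length $k\geq1$, let $T_k$ be the tube of radius $(1+\epsilon)\rho_k$ about $[P_k',P_k]$. Next, for each $Y\in m^{-1}\Nodes$, choose $Z$ and a branch as in \eqref{reach}, making the choice compatible with translation by $4\ZZ^n$. The \emph{link} of $Y$ is the tube of radius $\eta/m$ about the segment $[Z+P_L,Y]$. This segment has length at most $4/m+|W_L|\leq5/m$. Define $U$ to be the union of all links and all tubes $Z+T_k$, where $Z\in\Nodes$ and $T_k$ comes from any branch of length $0\leq k\leq L$. Property (i) is immediate.

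\smallskip

\emph{Proof of {\rm(ii)}.} Every tube has radius at least $\eta/m$. The neighborhood in question is therefore covered by the same tubes with radii multiplied by $1+1/n$. A tube of radius $r$ about a segment of length $l$ has volume $\kappa_nr^n+\kappa_{n-1}r^{n-1}l$, and $\kappa_{n-1}\leq n\kappa_n$. By \eqref{length}, an enlarged copy of $T_k$ has volume at most
\[ Cn\,\kappa_n(1+\epsilon)^n\eta^{n-1}\lambda^{kn}. \]
The same bound holds for an enlarged link with $k=L$. Modulo $4\ZZ^n$, there are at most $m^{C(k+1)}\lambda^{-kn}4^n/\kappa_n$ tubes of the form $Z+T_k$, and at most $m^C\lambda^{-Ln}4^n/\kappa_n$ links. Summing, we find that the proportion of volume filled is at most
\[ Cn(L+2)\,m^{C(L+1)}(1+\epsilon)^n\eta^{n-1}. \]
This proves (ii), because $L\ln m\leq n^{3/4}$ and $n\epsilon\leq n^{3/4}$.

\smallskip

\emph{Proof of {\rm(iii)}.} Given $Y$, take the point $Z$ and the branch chosen above, and translate so that $Z=0$. Let $G$ be the union of $T_0,\dots,T_L$ and the link of $Y$. It is connected by \eqref{free}, and its diameter is bounded in terms of $n$. Let $u$ be positive and harmonic on $G$, and write $u_k$ for its minimum on $P_k+\Sigma_k$. Applying \eqref{crude} in $T_0$ and in $B(P_L,(1+\epsilon)\rho_L)\subset T_L$, and the gradient estimate along the axis of the link, we get
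\begin{equation}\label{ends}
\ln\frac{u(0)}{u_0}+\ln\frac{u_L}{u(Y)}\leq2n\ln\frac3\epsilon+\frac{5n}\eta\leq\frac{Cn\ln n}{\eta}.
\end{equation}
By \eqref{length}, $|P_k-P_k'|/\rho_k\leq(\eta^{-1}-1)(4^{1/\ell}-1)\leq C\epsilon/\eta$. Thus \eqref{free} and Lemma \ref{harnack}, with $V=V_k$, give
\[ \ln\frac{u_{k-1}}{u_k}\leq n\left(\frac1\eta-1\right)\frac{4^{1/\ell}-1}{2(1-\epsilon)}+\frac{CL\ln n}{\eta}\qquad\text{for }1\leq k\leq L. \]
Observe that
\[ L\,\frac{4^{1/\ell}-1}{2(1-\epsilon)}\leq\ell\ln2+C=\ln m+C. \]
Sum over $k$, recall that $L^2\leq n$, and add \eqref{ends}. We conclude that
\[ \ln\frac{u(0)}{u(Y)}\leq n\left(\frac1\eta-1\right)\ln m+\frac{Cn\ln n}{\eta}. \]
Since $\ln m\geq n^{1/4}/4$, the right hand side is at most $\beta_0\ln m$ if $C_1$ is large enough.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{sec:sharp}

We first show that for all $n\geq3$ and $\alpha\geq n-1$, there is a \emph{bounded} domain $\Omega\subset\RR^n$ with
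\begin{equation}\label{bounded-example}
n-\dim_H\{Y\in\partial\Omega:\alpha_\omega(Y)\leq\alpha\}\leq\exp\left(Cn^{3/4}\ln n\right)\left(\frac{n-1}\alpha\right)^{n-1}.
\end{equation}
Assign
\[ \eta:=\left(1+C_1n^{-1/4}\ln n\right)\frac n\alpha,\qquad H:=\exp(C_1n^{3/4}),\qquad\vartheta:=H\eta^{n-1}. \]
It suffices to bound the left hand side of \eqref{bounded-example} by $(40H)^2\eta^{n-1}$. If this number is at least $1$, then a ball will do. Assume that it is less than $1$. Then $\eta<1$, and Theorem \ref{network} provides sets $\Nodes$ and $U$, with $\beta_0=\alpha-n$.

Let $h$ be the least integer such that $4\sqrt n\,m^{-h}<\eta/(nm)$. Since $n\leq m^4$, we have $h\leq10+\log_2(1/\eta)\leq10/\eta$. Hence $4h\vartheta\leq40H\eta^{(n-1)/2}\leq1$. A cube of side $4m^{-h}$ that meets $U$ lies in the neighborhood from Theorem \ref{network}(ii). Therefore Lemma \ref{cantor} applies, and the compact set
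\[ E:=[0,4]^n\setminus\bigcup_{k\geq0}m^{-k}U \]
has dimension at least $n-4\vartheta\geq n-1$. Choose $Y_*\in E$ such that $K:=E\cap\overline{B(Y_*,\eta/2)}$ has the same dimension as $E$. By Theorem \ref{network}(i), every point of $\Nodes$ is at distance at least $\eta$ from $Y_*$.

Let $Y\in K$ and $k\geq1$. Pick $Y_k\in m^{-k}\Nodes$ with $|Y-Y_k|\leq2m^{-k}$. Applying Theorem \ref{network}(iii) at the scales $m^{-i}$, for $i=k-1,\dots,0$ in turn, we obtain points $Y_i\in m^{-i}\Nodes$ and connected open sets $G_i\subset m^{-i}U$ that join $Y_i$ to $Y_{i+1}$. The union of the sets $G_i$ is connected and disjoint from $K$. Their diameters are bounded by a geometric sequence, so the union lies in $B(Y_*,R)$ for some $R>1$ that does not depend on $Y$ or $k$.

Let $\Omega$ be the component of $B(Y_*,3R)\setminus K$ that contains the annulus $\{\eta/2<|X-Y_*|<3R\}$. Let $u$ be its Green function with a pole at distance $2R$ from $Y_*$. The point $Y_0$ belongs to the finite set $\Nodes\cap B(Y_*,R)$, which lies in the annulus. It follows that the sets $G_i$ lie in $\Omega$ and that $u$ is positive and harmonic on each of them. Consequently,
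\[ S(Y,2m^{-k})\geq u(Y_k)\geq m^{-k\beta_0}\min_{\Nodes\cap B(Y_*,R)}u\qquad\text{for all }Y\in K\text{ and }k\geq1. \]
Thus $K\subset\partial\Omega$ and $\beta_u\leq\beta_0$ on $K$. By Lemma \ref{order}, $\alpha_\omega\leq n-2+\beta_0\leq\alpha$ on $K$ outside of a polar set. Removing a polar set does not change the dimension of $K$, which is at least $n-4\vartheta\geq n-1$. This proves \eqref{bounded-example}.

It remains to improve the error when $\beta:=\alpha-n+2\geq1$ is small compared with $n$. Put $k:=\lceil3\beta^{8/7}\rceil$. If $n\leq k$, then $n^{3/4}\ln n\leq C\min\{n,\beta\}^{7/8}$, and Theorem \ref{sharp} follows from \eqref{bounded-example}. If $n>k$, then $\mu=\beta$. In this case, apply \eqref{bounded-example} in $\RR^k$ with exponent $k-2+\beta$, and take the product of the resulting domain with $\RR^{n-k}$. By Lemma \ref{cylinder} and the inequality $\dim_H(A\times\RR^{n-k})\geq\dim_HA+n-k$,
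\[ n-F_n(\alpha)\leq\exp\left(Ck^{3/4}\ln k\right)\left(1+\frac{\beta-1}{k-1}\right)^{1-k}\leq\exp\left(Ck^{3/4}\ln k+\frac{\beta^2}{k}\right)e^{1-\beta}. \]
Here we used $\ln(1+x)\geq x-x^2/2$. Both terms in the last exponential are at most $C\beta^{7/8}$, and
\[ e^{1-\beta}\leq\left(1+\frac{\beta-1}{n-1}\right)^{1-n}=\left(\frac{n-1}\alpha\right)^{n-1}. \]
This completes the proof of Theorem \ref{sharp}. \qed

\section{Coda}\label{sec:coda}

The ratio of $n-F_n(\alpha)$ to $((n-1)/\alpha)^{n-1}$ lies between $\mu/72$ and $\exp(C\mu^{7/8})$. We have not tried to optimize the exponent $7/8$, and we do not know whether the true growth is polynomial in $\mu$. Hausdorff dimension cannot be replaced by packing dimension in Theorem \ref{main}, in view of the examples of Guill\'en-Mola \cite{GM}. Finally, when $\alpha-n$ stays bounded, our theorems determine the gap only up to constants. The exact value of $b_n$ belongs to that range, and it remains unknown for every $n\geq3$.

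\end{document}
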